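\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\lr}[1]{\langle #1\rangle}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\title{Counting the minima of the Higgs potential beyond two doublets:
degeneracy, symmetries, and topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The tree-level potential of the two-Higgs-doublet model is known to have at most two
isolated minima, which can be degenerate only because of a symmetry. We take up both
questions for the most general potential with $N$ doublets. We prove an explicit upper
bound on the number of isolated neutral minima of equal depth. It equals $2,10,72,\dots$
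for $N=2,3,4,\dots$, and it is attained for $N=2$ and $N=3$. Thus the largest discrete
degeneracy of a neutral vacuum with three doublets is exactly ten. We show that it is
reached even by potentials with no symmetry at all. If the depths may differ, a
three-doublet potential has at most 19 neutral minima and at most 39 minima altogether,
and we construct one with 13 neutral minima. The maximal number of neutral minima grows
exponentially with $N$.
\end{abstract}

\section{Introduction}

\subsection{The number of minima of a multi-Higgs potential}

A model with $N$ Higgs doublets (NHDM) can have several vacua. Their number limits how far
a discrete symmetry can be broken and how many metastable states can compete with the
vacuum one wants. The general potential cannot be minimized in closed form, so this number
has to be estimated without knowing where the minima are.

For two doublets the problem was solved by Ivanov \cite{source}, who used the Minkowski
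structure of the orbit space \cite{mink}. He showed that a 2HDM potential with a discrete
set of minima has at most two of them. He also showed that a doubly degenerate vacuum
always comes from a spontaneously broken symmetry of the potential. His arguments rely on
the neutral orbit space being a quadric, which is not the case for $N\ge3$.

\subsection{Approaches to three and more doublets}

The orbit space and the stationarity equations of the general NHDM were described in
\cite{nishi,nhdm2,mn}. The stationary points of a given potential can be found
numerically \cite{mm}. Ivanov and Vdovin observed that the degeneracy of the 3HDM vacuum
must be bounded for algebraic reasons \cite{iv}. Ivanov and Nishi posed the problem of
finding the maximal degeneracy for each $N$ \cite[Section~5.2]{in}. To our knowledge it
has not been determined for any $N\ge3$, even for neutral vacua.

The available information comes from symmetric models. Orbits of eight degenerate vacua
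appear in the survey of 3HDM symmetry groups in \cite{in}. Degee, Ivanov and Keus
\cite{dik} reconstructed the orbit space of the $A_4$ model numerically and noticed that
two types of vacua, which come in orbits of four and six, can have the same depth. The
positivity conditions behind this picture were proved by Buskin and Ivanov \cite{bi}; see
\cite{lm} for recent work that includes charge-breaking directions. Ten degenerate vacua
are therefore implicit in the literature. We prove that no 3HDM potential, symmetric or
not, has more neutral ones.

Our method comes from real algebraic geometry. Choi, Lam and Reznick \cite{clr} bounded the
number of zeros of a non-negative form by inflating each zero into a component of a
hypersurface; see also \cite{bhors}. We apply this idea to the equipotential surfaces of
the NHDM.

\subsection{Plan of the paper}

Section~\ref{s-orbit} reduces the search for neutral minima to a problem on $\CP^{N-1}$.
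The main bound is proved in Section~\ref{s-deg} and applied to symmetries in
Section~\ref{s-sym}. Sections~\ref{s-local} and~\ref{s-cb} treat minima of unequal depth
and charge-breaking minima. Section~\ref{s-concl} lists what remains open. Two
calculations are left to the appendices.

The main results, all of which concern isolated minima at tree level, are these.
\begin{itemize}
\item An NHDM potential has at most $\lfloor u_N/2\rfloor$ neutral minima of any given
depth, where $u_N=4,21,144,\dots$ is defined in (\ref{uN}). For three doublets the exact
maximum is ten.
\item Ten degenerate vacua can occur in a 3HDM with no symmetry, explicit or hidden.
\item A stable NHDM potential has at most $u_N-N+1$ neutral minima. For three doublets the
true maximum lies between 13 and 19, and there are at most 39 minima of all kinds.
\end{itemize}

\section{The orbit space of the NHDM}\label{s-orbit}

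\subsection{Bilinears and neutral minima}

Gauge orbits are labelled by the matrices $K_{ab}=\phi_b^\dagger\phi_a$, which run over
all positive semidefinite hermitian $N\times N$ matrices of rank at most two
\cite{nishi,nhdm2,mn}. With $\lr{A,B}=\Tr AB$, the most general potential is
\begin{equation}\label{V}
V=\lr{K,\Lambda K}-\lr{M,K}\,,
\end{equation}
where $M$ is hermitian and $\Lambda$ is a symmetric operator on hermitian matrices. We
call $V$ \emph{stable} if it is bounded from below. A \emph{minimum} of $V$ always means
an isolated (strict) local minimum in the orbit space. Continuous families of minima may
be present, but they are not counted.

Matrices of rank two are charge-breaking. Matrices of rank one, $K=zz^\dagger$ with
$z\in\CC^N\setminus\{0\}$, form the \emph{neutral cone}. On it,
\[
V=Q(z)-m(z)\,,\qquad m(z)=z^\dagger Mz\,.
\]
Here $Q$ is a \emph{quartic form}, by which we mean a real-valued polynomial homogeneous
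of degree two in $z$ and of degree two in $\bar z$. Every quartic form arises from some
$\Lambda$.

A neutral minimum is a strict minimum along its own ray $s\,zz^\dagger$, $s>0$, so it has
$Q>0$ and $m>0$. For such directions
\begin{equation}\label{g}
V(s\,zz^\dagger)=Q\Big(s-\frac{m}{2Q}\Big)^2-\frac{g^2}{4}\,,\qquad
g=\frac{m}{\sqrt Q}\,.
\end{equation}
The function $g$ lives on $\CP^n$, where $n=N-1$ throughout. Hence the minima of $V$
within the neutral cone are in bijection with the strict local maxima of $g$ in the region
$\{Q>0,\ m>0\}$, and their depth is $-g^2/4$.

We write $\ell_N$ for the largest number of neutral minima of a stable potential.
Borrowing the notation of \cite{in}, we write $p_N$ for the largest number of neutral
minima of equal depth.

\subsection{Lifting the charge-breaking directions}

For upper bounds on neutral minima it suffices to work on the neutral cone. For examples
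we must also control the other directions. This is done with the renormalizable term
\[
e(K)=\tfrac12\big[(\Tr K)^2-\Tr K^2\big]\ge0\,,
\]
which vanishes on the neutral cone.

\begin{lemma}\label{l-lift}
Let $V_0$ restrict to $Q-m$ on the neutral cone, with $Q>0$, and fix a finite non-empty
set of minima of this restriction. For large $\kappa$, the potential $V=V_0+\kappa e$ is
stable and has these points as minima. Its global minima are exactly those of $Q-m$.
\end{lemma}

\begin{proof}
Write $K=xx^\dagger+yy^\dagger$ with $x^\dagger y=0$ and $|y|\le|x|$, so that
$e=|x|^2|y|^2$. For some constant $C$,
\begin{equation}\label{est}
|\lr{K,\Lambda K}-Q(x)|\le C\,e(K)\,,\qquad |\lr{M,K}-m(x)|\le C|y|^2\,.
\end{equation}
For $\kappa>C$ the quartic part of $V$ is strictly positive, so $V$ is stable. The chosen
minima have negative depth. Take $\delta>0$ so small that $V_0$ exceeds half of each of
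these depths when $|x|\le\delta$; the same then holds for $V\ge V_0$. For $|x|\ge\delta$
and large $\kappa$, (\ref{est}) gives $V(K)\ge Q(x)-m(x)+|y|^2$. Since $xx^\dagger$
depends continuously on $K$ near the neutral cone, the remaining claims follow.
\end{proof}

\section{Equipotential surfaces and degenerate minima}\label{s-deg}

\subsection{Topology of the complexified surfaces}

By (\ref{g}), the directions in which $V$ reaches a given depth lie on a hypersurface
$F=0$ in $\CP^n$, where $F$ is a quartic form. Replace $\bar z$ by an independent variable
$w$. This gives a complex hypersurface $T$ of bidegree $(2,2)$ in $X=\CP^n\times\CP^n$.
The involution
\[
\sigma(z,w)=(\bar w,\bar z)
\]
preserves $T$, and its fixed set $T^\sigma$ is the original hypersurface.

By Bertini's theorem, the complex polynomials with singular $T$ lie in a proper algebraic
subset. The real-valued forms are a real form of the space of all complex ones, so they
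are not contained in this subset. Thus $T$ is smooth for almost every $F$.

For smooth $T$, let $u_N$ be the Euler characteristic of $X\setminus T$. In
Appendix~\ref{a-u} we find
\begin{equation}\label{uN}
u_N=\sum_{k=0}^{n}4^k\bigg[\sum_{j=0}^{n-k}(-1)^j\binom{k+j}{k}\bigg]^2\le 9^{\,n}\,.
\end{equation}
The first values are $u_2=4$, $u_3=21$, $u_4=144$ and $u_5=1105$.

We use the Borel--Swan refinement of the Smith inequality; see \cite{dk}. It states that,
for a smooth involution $\sigma$ of a closed manifold $T$,
\begin{equation}\label{BS}
\dim H^*(T^\sigma;\ZZ_2)\le\dim\frac{\ker(1+\sigma^*)}{\mathrm{im}\,(1+\sigma^*)}\,,
\end{equation}
where $\sigma^*$ acts on the total cohomology $H^*(T;\ZZ_2)$. Two basis vectors exchanged
by $\sigma^*$ contribute nothing to the right-hand side.

\begin{lemma}\label{l-comp}
If $T$ is smooth, then $T^\sigma$ has at most $\lfloor u_N/2\rfloor$ connected components.
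\end{lemma}

\begin{proof}
All cohomology has coefficients in $\ZZ_2$. The complex dimension of $T$ is $2n-1$. By the
Lefschetz hyperplane theorem, $H^j(T)=H^j(X)$ for $j<2n-1$. In this range the odd groups
vanish. For $0\le k\le n-1$, the group $H^{2k}(T)$ has the basis $a^ib^{k-i}$,
$0\le i\le k$, where $a,b$ are the hyperplane classes of the two factors. These groups
have total dimension $N(N-1)/2$.

The involution exchanges $a$ and $b$. It therefore fixes one basis vector of $H^{2k}(T)$
when $k$ is even, fixes none when $k$ is odd, and exchanges the others in pairs. So the
degrees below the middle contribute $\lfloor N/2\rfloor$ to the right-hand side of
(\ref{BS}). By Poincar\'e duality, the degrees above the middle contribute the same
amount.

The middle degree is odd, so $\chi(T)=N(N-1)-\dim H^{2n-1}(T)$. Since
$\chi(T)=N^2-u_N$, we get $\dim H^{2n-1}(T)=u_N-N$. Hence
\[
\dim H^*(T^\sigma)\le u_N-N+2\lfloor N/2\rfloor\le u_N\,.
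\]
Each component of $T^\sigma$ is a closed manifold of dimension $2n-1\ge1$. It contributes
at least two to the left-hand side, one in degree zero and one in top degree.
\end{proof}

For $N=3$ the Betti numbers of $T$ are $1,0,2,18,2,0,1$. The ordinary Smith inequality
would allow 12 components. The exchange of the two factors removes $H^2$ and $H^4$ from
the count and leaves 10.

\subsection{The number of degenerate minima}

\begin{proposition}\label{p-main}
Any NHDM potential has at most $\lfloor u_N/2\rfloor$ neutral minima of a given depth,
whether they are global or not.
\end{proposition}

\begin{proof}
Suppose there are $k$ of them. They give $k$ distinct strict local maxima of $g$ with a
common value $g_0>0$. The quartic form $F=g_0^2Q-m^2$ vanishes at these points and is
positive in punctured neighbourhoods of them. Surround the points by disjoint closed balls
$U_1,\dots,U_k\subset\CP^n$ with $F>0$ on each boundary.

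For small $\epsilon>0$, the form $F-\epsilon|z|^4$ is negative at the centres and positive
on the boundaries. These conditions are open, so they also hold for a nearby form whose
complex hypersurface $T$ is smooth. Then $T^\sigma$ meets each ball and misses its
boundary. Each ball thus contains a whole component of $T^\sigma$, and Lemma~\ref{l-comp}
applies.
\end{proof}

For $N=2$ this is the bound on the degeneracy found in \cite{source}.

\subsection{The exact answer for three doublets}

Fix $0<\beta<\pi/6$, let $(i,j,k)$ run over the cyclic permutations of $(1,2,3)$, and put
\begin{equation}\label{Fb}
\begin{split}
F_\beta&=\frac{1}{\sin^2\beta}\sum_k\big[\mathrm{Im}\,(e^{-i\beta}\bar z_iz_j)\big]^2
-\Delta\,,\\
\Delta&=2\sum_k|z_i|^2|z_j|^2-\sum_k|z_k|^4\,.
\end{split}
\end{equation}
This form belongs to the $A_4$-symmetric family of \cite{dik,bi}, and its non-negativity
also follows from \cite{bi}. We need its exact zero set, so Appendix~\ref{a-ten} gives a
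direct proof that $F_\beta\ge0$ and that its zeros in $\CP^2$ are the ten points
\begin{equation}\label{ten}
(1,\pm1,\pm1)\,,\quad(1,\pm e^{i\beta},0)\,,\quad(0,1,\pm e^{i\beta})\,,\quad
(\pm e^{i\beta},0,1)\,.
\end{equation}
Take any positive definite $M$ and set $Q=F_\beta+m^2/2>0$. Then
\begin{equation}\label{V10}
Q-m=F_\beta+\tfrac12(m-1)^2-\tfrac12
\end{equation}
has exactly ten global minima, namely the points (\ref{ten}) normalized to $m=1$.
Lemma~\ref{l-lift} and Proposition~\ref{p-main} now give:

\begin{proposition}\label{p-ten}
The most general 3HDM has at most ten neutral minima of equal depth, and there are stable
potentials with exactly ten global minima, all neutral. Thus $p_3=10$.
\end{proposition}

\subsection{More doublets}

The last example can be multiplied. After a linear change of variables, $F_\beta$ becomes
a form $F$ with no zero on the line $z_1=0$. For $N=2k+1$ consider
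\[
F_N=\sum_{j=1}^kF(z_1,z_{2j},z_{2j+1})\,,
\]
and for $N=2k+2$ add the term $|z_N|^2|z_N-z_1|^2$. Every term is non-negative. If
$z_1=0$, they vanish together only at $z=0$. If $z_1=1$, their zeros can be chosen
independently. So $F_N$ has $10^k$ zeros for odd $N$ and $2\cdot10^k$ zeros for even $N$.
Using $F_N$ in (\ref{V10}) turns them into global minima, and
\begin{equation}\label{growth}
10^{\lfloor(N-1)/2\rfloor}\le p_N\le\tfrac12\,9^{N-1}\,.
\end{equation}

\section{Discrete symmetries and their spontaneous violation}\label{s-sym}

By a symmetry of the potential we mean any invertible linear or antilinear transformation
of the $N$ doublets that preserves $V$, taken modulo an overall phase. As in
\cite{source}, it need not preserve the kinetic term.

\subsection{How far can a symmetry be broken?}

A symmetry maps a neutral minimum to another one of the same depth. The orbit-stabilizer
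theorem therefore gives:

\begin{corollary}
If a finite symmetry group is broken to a subgroup at a neutral minimum, the index of this
subgroup is at most $\lfloor u_N/2\rfloor$. In the 3HDM it is at most ten.
\end{corollary}

For global minima of the 3HDM, the breaking patterns were found group by group in
\cite{in}. The corollary needs no list of groups, holds for every $N$, and covers
metastable vacua.

As an example, take the $A_4$ model with the alignment $(e^{i\alpha},e^{-i\alpha},r)$,
where $r>0$ and $r\ne1$, which was studied in \cite{toorop}. It was found in \cite{dik}
not to be a global minimum, but the possibility of a metastable vacuum was left open. No
sign flip fixes this point, because all its components are non-zero. No element of order
three fixes it, because their moduli are not all equal. Its orbit has 12 points, so it is
not an isolated local minimum of any $A_4$-symmetric potential. Its spectrum must contain
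a tachyon or an extra massless scalar.

\subsection{Degeneracy without symmetry}

With two doublets, degeneracy forces a symmetry \cite{source}. With three, even the
largest possible neutral degeneracy does not.

\begin{proposition}
There are stable 3HDM potentials with ten degenerate neutral global minima and no
non-trivial symmetry.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the group of projective and antiprojective transformations of $\CP^2$ that
preserve the set (\ref{ten}). No three of the points $(1,\pm1,\pm1)$ are collinear, so a
transformation of either type is determined by their images. Hence $\Gamma$ is finite.

Represent an element $\gamma\ne1$ of $\Gamma$ by a linear or antilinear map $S$. The real
linear operator $m\mapsto m\circ S$ on hermitian forms is not a scalar, since otherwise
$(Sz)(Sz)^\dagger\propto zz^\dagger$ for all $z$ and $\gamma=1$. Its real eigenspaces are
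therefore proper subspaces. Choose a positive definite $m$ outside the finitely many
subspaces obtained from all such $\gamma$. Build $V$ from (\ref{V10}) and
Lemma~\ref{l-lift}.

A symmetry of $V$ permutes the global minima, so it induces an element of $\Gamma$. It
also preserves the quadratic part $m$, so this element is the identity. The symmetry is
then multiplication by a complex number, which has modulus one because $m$ is preserved.
\end{proof}

\section{Minima of unequal depth}\label{s-local}

\subsection{The number of stationary points}

We first count stationary points. The numbers $6,39,284,2205,\dots$ that appear below are
known as the generic Euclidean distance degrees of rank-one matrices \cite{ed,oss}. We
derive the form we need by the method of \cite{chks}.

\begin{lemma}\label{l-stat}
For $(\Lambda,M)$ outside a proper algebraic subset, the function (\ref{V}) has at most
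$2u_N-N$ stationary points on the manifold of hermitian rank-one matrices of either sign.
\end{lemma}

\begin{proof}
Generically, the complexifications $T=\{Q=0\}$ and $H=\{m=0\}$ are smooth and transverse
in $X$. A stationary point $s\,zz^\dagger$, $s\ne0$, satisfies $2sQ=m$ and $s\,dQ=dm$. If
one of $Q,m$ vanished there, both would, and transversality would fail. So $s=m/2Q$, and
$(z,\bar z)$ is a zero of $\omega=d\log(Q/m^2)$.

View $\omega$ as a section of the bundle $\Omega^1_X(\log(T+H))$. Its residues along $T$
and $H$ are $1$ and $-2$, so it has no zeros on $T\cup H$. Its zero set is thus a compact
subvariety of the affine variety $X\setminus(T\cup H)$, and is finite. The number of zeros
is at most the top Chern number of the bundle. This is $2u_N-N$ by Appendix~\ref{a-u}.
\end{proof}

\subsection{The number of local minima}

\begin{proposition}\label{p-local}
A stable NHDM potential has at most $u_N-N+1$ neutral minima. In particular,
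$\ell_3\le19$.
\end{proposition}

\begin{proof}
A strict local maximum of $g$ lies in a ball on whose boundary $g$ is smaller. After a
small change of the parameters this ball still contains a local maximum. Stability gives
$Q\ge0$, so after adding $\epsilon|z|^4$ we may assume $Q>0$.

Now $g=\lr{M,zz^\dagger/\sqrt Q}$ is a height function on an embedded copy of $\CP^n$. By
Sard's theorem it is a Morse function for almost every $M$. We may also assume that $M$ is
invertible and that Lemma~\ref{l-stat} applies. Then $g$ has no critical points with
$m=0$, and each critical point gives a stationary point $(m/2Q)zz^\dagger$ of $V$.

Let $c_j$ be the number of critical points of index $j$. We have
\[
\sum_jc_j\le2u_N-N\,,\qquad\sum_j(-1)^jc_j=\chi(\CP^n)=N\,.
\]
Adding these gives $c_0+c_2+\dots+c_{2n}\le u_N$. The Morse inequalities \cite{milnor}
give $c_{2j}\ge1$ for $0\le j\le n$. Hence the number of maxima is $c_{2n}\le u_N-n$.
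\end{proof}

For $N=2$ this gives three, one more than the exact value in \cite{source}. So this bound
is not always sharp.

\subsection{A potential with thirteen minima}

For two doublets $\ell_2=p_2$, and one might expect $\ell_3=10$. This is false.

\begin{proposition}
There is a stable 3HDM potential with at least 13 neutral minima.
\end{proposition}

\begin{proof}
We confine the fields to a conic, and then to a curve on that conic.

Let $B=z_1z_3-z_2^2$. The conic ${\cal C}=\{B=0\}$ consists of the points
$(1,\zeta,\zeta^2)$ and the point $\infty=(0,0,1)$. Write $\zeta=x+iy$ and $t=|\zeta|^2$.
Every real-valued polynomial of degree at most two in each of $\zeta,\bar\zeta$ is the
restriction of a unique hermitian form. Define in this way
\[
A=1-\frac{x^2}{2}-\frac{y^2}{5}\,,\qquad m=(t-3)(t-4)\,.
\]
At $(0,0,1)$ these forms equal their coefficients of $t^2$, so $A=0$ and $m=1$ there. The
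set ${\cal Z}=\{A=B=0\}$ is therefore an ellipse together with the isolated point
$\infty$.

On the ellipse $t=5-\frac32x^2$. Thus $m>0$ on four disjoint arcs, two with $x^2>4/3$ and
two with $x^2<2/3$. Also, the hermitian forms $1,x,t,xt,t^2$ span all polynomials in $x$
of degree at most four on the ellipse. Choose a combination $R$ of them with four distinct
roots in $2/\sqrt3<x<\sqrt2$. It has exactly eight zeros on the ellipse, all on one arc.
Set
\[
Q=\epsilon|z|^4+R^2+L_1A^2+L_2|B|^2\,.
\]
We choose the positive constants in turn.

\emph{Choice of $\epsilon$.} On ${\cal Z}$ we have $g=m/\sqrt{\epsilon|z|^4+R^2}$, which
vanishes at the ends of the four arcs. As $\epsilon\to0$, it diverges at the eight zeros
of $R$ and stays bounded at any other fixed point of the ellipse. For small $\epsilon$ it
thus has at least eight local maxima on one arc and one on each of the other three. They
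are strict, since $g$ is analytic and non-constant on the ellipse. With $\infty$, we have
twelve strict local maxima $q_1,\dots,q_{12}$ of $g|_{\cal Z}$, all with $g>0$. Surround
them by small disjoint closed balls $U_i\subset\CP^2$ such that $g<g(q_i)$ on
$\partial U_i\cap{\cal Z}$.

Let $q_{13}$ be the point $\zeta=0$ of ${\cal C}$. Near it, on the conic,
\[
m/A=12-x^2-\tfrac{23}{5}y^2+O(t^2)\,.
\]
Choose a ball $U_{13}$ around it, disjoint from ${\cal Z}$ and from the other balls, with
$m/A<12$ on $\partial U_{13}\cap{\cal C}$.

\emph{Choice of $L_1$.} Increasing $L_1$ leaves $g|_{\cal Z}$ unchanged and never
increases $|g|$. It sends $g$ to zero uniformly on the part of ${\cal C}$ outside any
neighbourhood of ${\cal Z}$. So for large $L_1$ we have $g<g(q_i)$ on
$\partial U_i\cap{\cal C}$ for $i\le12$. The same holds for $i=13$, because
$\sqrt{L_1}\,g\to m/A$ uniformly on $U_{13}\cap{\cal C}$.

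\emph{Choice of $L_2$.} Increasing $L_2$ leaves $g|_{\cal C}$ unchanged and suppresses $g$
away from ${\cal C}$ in the same way. For large $L_2$ we have $g<g(q_i)$ on all of
$\partial U_i$, for every $i$.

These inequalities survive a small change of $M$ that makes $g$ a Morse function. Each of
the 13 balls then contains a strict local maximum with $g>0$, and Lemma~\ref{l-lift}
finishes the proof.
\end{proof}

\section{Charge-breaking minima in the 3HDM}\label{s-cb}

\subsection{The total number of minima}

With three doublets, a neutral minimum no longer protects against charge breaking
\cite{bfss}. The two kinds of stationary points can be counted together, because they are
exchanged by the duality between ranks one and two used in \cite{ed,oss}.

\begin{proposition}
A stable 3HDM potential has at most 39 minima, neutral and charge-breaking together.
\end{proposition}

\begin{proof}
As in Proposition~\ref{p-local}, a small perturbation lets us assume that the quartic part
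is strictly positive and that the parameters are generic. In particular, $\Lambda$ and $M$
are invertible. Let $G=2\Lambda K-M$ be the gradient of (\ref{V}). A field configuration
is stationary exactly when $GK=0$.

The pairs $(K,G)$ with $K\ne0$, $GK=0$ and $\mathrm{rank}\,K+\mathrm{rank}\,G\le2$ form a
set of dimension eight. The matrix $M=2\Lambda K-G$ has nine parameters, so for almost
every $M$ no such pair occurs. By Sard's theorem we may also assume that $V$ is a Morse
function on the manifolds of rank one and of rank two. At a neutral point the charged mass
matrix is $G$, which has rank two. Thus every stationary gauge orbit in field space is
non-degenerate in the transverse directions.

By Lemma~\ref{l-stat}, at most 39 of these orbits are neutral. At a charge-breaking one,
$G$ has rank one. Consider the quadratic function
\[
W(G)=\tfrac14\lr{G+M,\Lambda^{-1}(G+M)}\,.
\]
Its gradient is $K$, and $KG=0$ says that $K$ is orthogonal to the rank-one manifold at
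$G$. So $G$ is a stationary point of $W$ on that manifold. The quadratic and linear
coefficients of $W$ depend birationally on $(\Lambda,M)$ and are generic too. Since $G$
determines $K$, Lemma~\ref{l-stat} gives at most 39 charge-breaking orbits.

If $M<0$, the origin is the only stationary point. Otherwise the origin has index 4, 8 or
12. Now follow the sublevel sets of $V$ in field space. Each of the $k$ minima creates a
component. Gauge orbits are connected, so an orbit of index one joins at most two
components, and orbits of higher index join none. Field space is connected, so at least
$k-1$ orbits have index one. Hence $2k-1\le78$.
\end{proof}

\subsection{An eleventh vacuum}

The word ``neutral'' cannot be dropped from Proposition~\ref{p-ten}.

\begin{proposition}
There is a stable 3HDM potential with exactly eleven global minima, ten neutral and one
charge-breaking.
\end{proposition}

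\begin{proof}
Extend $F_\beta$ to a quadratic form $\hat F(K)$. For a unit vector $\nu\in\CC^3$, the
matrices $K\ge0$ with $K\nu=0$ form a copy of the 2HDM orbit space. Let $f(\nu)$ be the
supremum of $-\hat F/e$ over its rank-two points. By (\ref{est}), $\hat F\ge-Ce$, so
$f\le C$.

Choose $\nu_0$ orthogonal to none of the points (\ref{ten}). For $\nu$ near $\nu_0$, the
form $\hat F+(C+1)e$ is strictly positive on this 2HDM orbit space away from the origin.
By \cite{mink}, such a form can be diagonalized by a Lorentz transformation, and its
timelike eigenvalue exceeds the spacelike ones. Adding a multiple of $e$ shifts all four
eigenvalues equally. So in suitable coordinates
\[
4e=r_0^2-\sum_ir_i^2\,,\qquad
\hat F=4\Lambda_0\,e+\sum_i(\Lambda_0-\Lambda_i)r_i^2\,,\qquad\Lambda_0>\Lambda_i\,.
\]
Thus $f=-4\Lambda_0$, and the supremum is attained on the single ray $r_i=0$. The
eigenvalue $\Lambda_0$ is simple, so $f$ is smooth on $\CP^2$ near $\nu_0$.

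Choose a hermitian $P_0$ such that $\nu^\dagger P_0\nu$ agrees with $f$ to first order at
$\nu_0$, and put $P=P_0+L(1-\nu_0\nu_0^\dagger)$. Since $f$ is smooth near $\nu_0$ and
bounded above, for large $L$ we have $\nu^\dagger P\nu>f(\nu)$ at all other points of
$\CP^2$.

The adjugate matrix $\mathrm{adj}\,K$ is quadratic in $K$. It vanishes on the neutral cone
and equals $e(K)\,\nu\nu^\dagger$ when $K\nu=0$. Therefore
$\hat F+\lr{P,\mathrm{adj}\,K}$ is non-negative on the orbit space, and it vanishes on
exactly ten neutral rays and one charge-breaking ray. Adding $\frac12(\Tr K)^2-\Tr K$
gives the required potential.
\end{proof}

\section{Conclusions and outlook}\label{s-concl}

We have extended the counting of minima from two doublets to any number of them. For three
doublets the maximal degeneracy of neutral minima is exactly ten. Two features of the 2HDM
are lost: degeneracy no longer implies a symmetry, and there can be more neutral minima in
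total than can ever be degenerate. The bounds for small $N$ are as follows, with the entry
$\ell_2$ taken from \cite{source}.
\begin{center}
\begin{tabular}{c|cccc}
$N$ & 2 & 3 & 4 & 5\\ \hline
$p_N$ & 2 & 10 & 20--72 & 100--552\\
$\ell_N$ & 2 & 13--19 & 20--141 & 100--1101
\end{tabular}
\end{center}

We have not determined $\ell_3$, or $p_N$ for $N\ge4$. If charge-breaking vacua are
included, we know only that the maximal 3HDM degeneracy lies between 11 and 39. For large
$N$, both $p_N$ and $\ell_N$ grow exponentially, at a rate between $\sqrt{10}$ and $9$ per
doublet. The exact rate is open.

\appendix

\section{The numbers $u_N$}\label{a-u}

Let $h=a+b$, now in integral cohomology, and let $[\,\cdot\,]$ denote the coefficient of
$a^nb^n$. The total Chern class of $X$ is $c=(1+a)^N(1+b)^N$. By adjunction,
$\chi(T)=[2hc/(1+2h)]$, and therefore
\[
u_N=\chi(X)-\chi(T)=\Big[\frac{c}{1+2h}\Big]\,.
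\]
A smooth hypersurface $H$ of bidegree $(1,1)$ is a $\CP^{n-1}$-bundle over $\CP^n$. So
$\chi(H)=N(N-1)$, and in the same way $[c/(1+h)]=N$. As $X$ has even dimension, the top
Chern number of $\Omega^1_X(\log(T+H))$ equals that of its dual, which is
\[
\Big[\frac{c}{(1+h)(1+2h)}\Big]=2\Big[\frac{c}{1+2h}\Big]-\Big[\frac{c}{1+h}\Big]
=2u_N-N\,.
\]

To evaluate $u_N$, write it as a double residue and substitute $a=x/(1-x)$, $b=y/(1-y)$.
It becomes the coefficient of $x^ny^n$ in
\[
\frac{1}{(1-x)(1-y)\,\big((1+x)(1+y)-4xy\big)}
=\sum_{k\ge0}\frac{4^kx^ky^k}{(1-x)(1+x)^{k+1}(1-y)(1+y)^{k+1}}\,.
\]
This gives the sum in (\ref{uN}). The inner sum there alternates and has terms of
non-decreasing size, so its modulus is at most that of its last term, $\binom nk$. Hence
\[
u_N\le\sum_k4^k\binom nk^2\le\Big(\sum_k2^k\binom nk\Big)^2=9^n\,.
\]

\section{A quartic form with ten zeros}\label{a-ten}

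\begin{lemma}
For $0<\beta<\pi/6$, the form (\ref{Fb}) is non-negative, and its zeros in $\CP^2$ are the
points (\ref{ten}).
\end{lemma}

\begin{proof}
Substitution shows that the points (\ref{ten}) are zeros. We prove that $F_\beta\le0$
holds nowhere else. When $z_1z_2z_3\ne0$, put $\gamma_k=\arg(\bar z_iz_j)-\beta$, so that
\begin{equation}\label{flux}
\gamma_1+\gamma_2+\gamma_3\equiv-3\beta\pmod{\pi}\,.
\end{equation}

Suppose first that $\Delta\le0$. Then $F_\beta\le0$ forces $\Delta$ and the three
imaginary parts in (\ref{Fb}) to vanish. By (\ref{flux}) this is impossible unless some
$z_k=0$. In that case $\Delta=-(|z_i|^2-|z_j|^2)^2$, and we get $z_j=\pm e^{i\beta}z_i$.

Now let $\Delta>0$. By Heron's formula, the $|z_k|$ are the sides of a triangle of area
$\sqrt\Delta/4$. If $\theta_k$ are its angles, then
$4|z_i|^2|z_j|^2\sin^2\theta_k=\Delta$. With $\rho=2\sin\beta<1$,
\[
F_\beta=\Delta\bigg(\sum_k\frac{\sin^2\gamma_k}{\rho^2\sin^2\theta_k}-1\bigg).
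\]
If $F_\beta\le0$, we can write $|\sin\gamma_k|=\rho\sin\varphi_k$ with
$0\le\varphi_k\le\pi/2$, and
\begin{equation}\label{J}
J:=\sum_k\frac{\sin^2\varphi_k}{\sin^2\theta_k}\le1\,.
\end{equation}

We claim that $\sum\varphi_k\le\pi/2$. Since $J$ increases strictly in each $\varphi_k$,
it is enough to show that $J\ge1$ when $\sum\varphi_k=\pi/2$. In that case put
$s_k=\sin\varphi_k$ and $Y_k=s_k\cot\theta_k$. We have Wolstenholme's inequality
\[
\sum_kY_k^2-2\sum_ks_kY_iY_j
=(Y_1-s_3Y_2-s_2Y_3)^2+(Y_2\cos\varphi_3-Y_3\cos\varphi_2)^2\ge0\,.
\]
The angles of a triangle obey $\sum_k\cot\theta_i\cot\theta_j=1$, so
$\sum Y_k^2\ge2s_1s_2s_3$. Hence
\[
J=\sum s_k^2+\sum Y_k^2\ge\sum s_k^2+2s_1s_2s_3=1\,,
\]
where the last identity holds for any three angles with sum $\pi/2$. This proves the
claim.

The distance from $\gamma_k$ to $\pi\ZZ$ is $d(\varphi_k)$, where
$d(\varphi)=\arcsin(\rho\sin\varphi)$. This function is strictly increasing on
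$[0,\pi/2]$. It is strictly concave there, because
\[
d''=-\rho(1-\rho^2)\sin\varphi\,(1-\rho^2\sin^2\varphi)^{-3/2}\,.
\]
Using (\ref{flux}) and $3\beta<\pi/2$, we find
\[
3\beta\le\sum_kd(\varphi_k)\le3\,d(\pi/6)=3\beta\,.
\]
So every $\varphi_k=\pi/6$, and $\gamma_k\equiv\pm\beta\pmod\pi$. Since $6\beta<\pi$,
relation (\ref{flux}) allows only three minus signs. Thus $z$ is real up to an overall
phase.

Finally, (\ref{J}) now reads $\sum_k\sin^{-2}\theta_k\le4$. The function $\sin^{-2}\theta$
is strictly convex on $(0,\pi)$, so the triangle is equilateral and
$z\propto(1,\pm1,\pm1)$.
\end{proof}

\end{document}
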